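\documentclass[a4paper,11pt]{amsart}

\usepackage{mathpazo}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\id}{id}
\def\epsilon{\varepsilon}
\newcommand{\ifsv}[1]{\bigl\bracevert\!#1\!\bigr\bracevert}
\newcommand{\ucov}[1]{\widetilde{#1}}

\title[Integral foliated simplicial volume via shears]
      {Integral foliated simplicial volume and $S^1$-actions via shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Fauser proved that the integral foliated simplicial volume of an oriented compact
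  connected smooth manifold is zero if the manifold carries a fixed point free smooth
  $S^1$-action with $\pi_1$-injective orbits. We give a short proof of this theorem,
  including manifolds with boundary and arbitrary essentially free parameter spaces.
  We write a fundamental cycle as a sum of differences of simplices that agree up to
  a shear along the orbits. A single application of the Rokhlin lemma then makes these
  differences cancel outside a set of small measure.
\end{abstract}

\maketitle

\section{Introduction}

Gromov asked whether vanishing of the simplicial volume of a closed aspherical manifold
forces its $L^2$-Betti numbers to vanish~\cite[p.~232]{gromov}. The integral foliated
simplicial volume (Subsection~\ref{subsec:ifsv}) controls both of these
invariants~\cite{schmidt}, so one would like to lift the known vanishing theorems for
simplicial volume to this finer invariant. For the theorem of Gromov and Yano on
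$S^1$-actions~\cite{vbc,yano}, this was achieved by Fauser~\cite[Theorem~1.1]{fauser}.
The purpose of this article is to give a simpler proof of his result.

\begin{thm}[vanishing for $S^1$-actions]
\label{thm:main}
  Suppose that $S^1$ acts smoothly and without fixed points on an oriented compact
  connected smooth manifold~$M$, and that all orbits are $\pi_1$-injective in~$M$.
  Then
  \[ \ifsv{M,\partial M}^\alpha = 0
  \]
  for every essentially free standard $\pi_1(M)$-space~$\alpha$.
  In particular, $\ifsv{M,\partial M} = 0$.
\end{thm}

On a closed aspherical manifold, a non-trivial $S^1$-action has no fixed points and its
orbits are $\pi_1$-injective~\cite[Corollary~1.43]{lueck}. As in Fauser's article, we
therefore obtain:

\begin{cor}[the aspherical case]
\label{cor:aspherical}
  If an oriented closed connected aspherical smooth manifold~$M$ carries a non-trivial
  smooth $S^1$-action, then $\ifsv{M}^\alpha = 0$ for every essentially free standard
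  $\pi_1(M)$-space~$\alpha$, and hence $\ifsv{M} = 0$.
\end{cor}

Our proof of Theorem~\ref{thm:main} has two steps. To \emph{shear} a singular simplex
means to push it along the orbits for a time that is an affine function on the simplex.
First, because the orbit space has smaller dimension than~$M$, some integral fundamental
cycle is a sum of differences~$\sigma' - \sigma$ in which $\sigma'$ is a shear
of~$\sigma$. Second, we use the parameter space to place sparse random marks on the flow
lines in the universal covering, and we shear every simplex so that each vertex advances
to the next mark. With high probability, this turns $\sigma$ and~$\sigma'$ into the same
simplex. Besides textbook singular homology, we use only the existence of equivariant
CW-structures and the Rokhlin lemma for one transformation.

Fauser's proof follows Yano. It resolves the action by a sequence of hollowings, takes a
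small cycle on the resulting product, and repairs this cycle by an induction over the
corners of the resolution. The repair needs the parametrised uniform boundary condition
for~$S^1$~\cite{varubc}, and the repaired cycle is identified by Lefschetz duality with
twisted coefficients. Campagnolo and Corro adapted this method to circle
foliations~\cite{cc}. None of these tools is needed here.

In the closed aspherical case there are two further proofs: one through Braun's volume
estimate~\cite{braun}, and one through the vanishing theorem of L\"oh, Moraschini and
Sauer for amenable covers~\cite{lms}. The latter is the closest earlier work in terms of
method. Our second step is a version of their Rokhlin chain map, which moves vertices to
the bases of Rokhlin towers. They work in an abstract resolution, discard degenerate
simplices, and rely on asphericity to return to~$M$. With shears we stay in the singular
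chain complex throughout, and so asphericity and the boundary play no role. Moving
vertices in order to create cancellation goes back to Gromov's diffusion of
chains~\cite{vbc}, and the Rokhlin lemma was applied to integral foliated simplicial
volume already by Frigerio, L\"oh, Pagliantini and Sauer~\cite{flps}. The chain complex in
our first step is in the spirit of equivariant singular homology~\cite{illmansing}.

\subsection*{Applications}

Corollary~\ref{cor:aspherical} has consequences for homology growth, rank gradient and
cost, for which we refer to Fauser~\cite[Section~1]{fauser}. Our argument also gives a
bound for each individual finite covering. We write $\|\cdot\|_\Z$ for the least
$\ell^1$-norm of an integral relative fundamental cycle.

\begin{cor}[finite coverings]
\label{cor:coverings}
  In the situation of Theorem~\ref{thm:main}, let $\Gamma := \pi_1(M)$ and let
  $c \in \Gamma$ be the central element traced out by one full turn of the action. There
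  is a constant~$K$ such that the covering~$M_\Lambda$ associated with any finite index
  subgroup~$\Lambda \subset \Gamma$ satisfies
  \[ \| M_\Lambda, \partial M_\Lambda \|_\Z
     \leq K \cdot \bigl[\Gamma : \langle c \rangle \Lambda\bigr].
  \]
\end{cor}

\subsection*{Organisation of this article}

Section~\ref{sec:shears} contains the first step, which is purely topological.
Section~\ref{sec:ifsv} fixes the notation for parametrised chains and states the Rokhlin
lemma. The second step is carried out in Section~\ref{sec:slide}, and the two steps are
combined in Section~\ref{sec:proof}.


\section{Shears and fundamental cycles}
\label{sec:shears}

We write $C_*(X)$ for the integral singular chain complex of a space~$X$, and
$e_0,\dots,e_k$ for the vertices of~$\Delta^k$. A \emph{flow} on~$X$ is a continuous
action~$(\varphi_t)_{t\in\R}$ of~$\R$. Actions of~$S^1 = \R/\Z$ are regarded as flows.

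\begin{defi}[shear]
  Let $X$ be a space with a flow. The \emph{shear} of a singular
  simplex~$\sigma \colon \Delta^k \longrightarrow X$ by an affine
  function~$\ell \colon \Delta^k \longrightarrow \R$ is the singular simplex
  \[ \sigma^\ell \colon \Delta^k \longrightarrow X, \qquad
     \lambda \longmapsto \varphi_{\ell(\lambda)}\bigl(\sigma(\lambda)\bigr).
  \]
  Since $(\sigma^\ell)^{\ell'} = \sigma^{\ell + \ell'}$, being a shear of one another is
  an equivalence relation. Let $Q_k(X)$ be the free abelian group on the equivalence
  classes of $k$-simplices. Thus $Q_k(X)$ is the quotient of~$C_k(X)$ by the subgroup
  generated by all differences~$\sigma^\ell - \sigma$.
\end{defi}

For every affine map~$g \colon \Delta^j \longrightarrow \Delta^k$ we have
\begin{equation}
\label{eq:affine}
  \sigma^\ell \circ g = (\sigma \circ g)^{\ell \circ g}.
\end{equation}
Applied to the face inclusions, this shows that $Q_*(X)$ is a quotient complex
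of~$C_*(X)$. We denote its homology by~$H^Q_*(X)$. Equivariant maps induce chain maps
on~$Q_*$. If $A \subset X$ is invariant, then $Q_*(A)$ is a subcomplex of~$Q_*(X)$,
spanned by a subset of the basis.

We will twice use the standard prism
construction~\cite[proof of Theorem~2.10]{hatcher}. For a continuous
map~$h \colon \Delta^k \times [0,1] \longrightarrow X$, let
$\Pi(h) := \sum_{i=0}^k (-1)^i \cdot h \circ g_i \in C_{k+1}(X)$, where the affine
maps~$g_i \colon \Delta^{k+1} \longrightarrow \Delta^k \times [0,1]$ form the usual
triangulation of the prism. If $\delta_0,\dots,\delta_k$ are the face inclusions
of~$\Delta^k$, then
\begin{equation}
\label{eq:prism}
  \partial \Pi(h) + \sum_{j=0}^k (-1)^j \cdot \Pi\bigl(h \circ (\delta_j \times \id)\bigr)
  = h(\,\cdot\,,1) - h(\,\cdot\,,0),
\end{equation}
where the sum is omitted for~$k=0$.

\begin{lem}[homology modulo shears]
\label{lem:axioms}
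  \hfil
  \begin{enumerate}
    \item Equivariantly homotopic maps induce the same map on~$H^Q_*$.
    \item If $X$ is the union of invariant open subsets~$U$ and~$V$, then for every~$j$
      there is an exact sequence
      \[ H^Q_j(U) \oplus H^Q_j(V) \longrightarrow H^Q_j(X)
         \longrightarrow H^Q_{j-1}(U \cap V).
      \]
    \item If $G \subset S^1$ is a finite subgroup, then $H^Q_j(S^1/G) = 0$ for
      all~$j > 0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  In each case we check that the usual chain operators respect shears.

  (1) An equivariant homotopy~$h \colon X \times [0,1] \longrightarrow Y$ gives the chain
  homotopy $\sigma \longmapsto \Pi(h \circ (\sigma \times \id))$ on singular chains.
  Replacing $\sigma$ by~$\sigma^\ell$ shears the $i$-th summand by the affine
  function~$\ell \circ \mathrm{pr}_{\Delta^k} \circ g_i$. So this chain homotopy descends
  to~$Q_*$.

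  (2) Barycentric subdivision and its standard chain homotopy to the identity both have
  the form~$\sigma \longmapsto \sum_i \pm\, \sigma \circ g'_i$, with affine maps~$g'_i$
  that depend only on the dimension of~$\sigma$~\cite[proof of Proposition~2.21]{hatcher}.
  By~\eqref{eq:affine} they descend to~$Q_*(X)$, and they preserve
  $Q'_* := Q_*(U) + Q_*(V)$. On the quotient~$Q_*(X)/Q'_*$, subdivision is thus chain
  homotopic to the identity, while every chain is killed by some iterate of it. Hence
  this quotient is acyclic and $Q'_*$ computes~$H^Q_*(X)$. Now take the long exact
  homology sequence of
  \[ 0 \longrightarrow Q_*(U \cap V) \longrightarrow Q_*(U) \oplus Q_*(V)
       \longrightarrow Q'_* \longrightarrow 0.
  \]

  (3) Equip $\R$ with the translation flow. Each simplex in~$S^1/G$ lifts to~$\R$, and two
  lifts differ by a constant, which is a shear. Hence $Q_*(S^1/G) \cong Q_*(\R)$. The
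  complex~$C_*(\R)$ is contracted in positive degrees by the cone operator~$\kappa$,
  which sends $f \colon \Delta^k \longrightarrow \R$ to the simplex
  \[ \kappa f \colon \Delta^{k+1} \longrightarrow \R, \qquad
     (1-s, s\lambda) \longmapsto s \cdot f(\lambda)
     \qquad (s \in [0,1],\ \lambda \in \Delta^k).
  \]
  If $\ell$ is affine, then so is~$\kappa \ell$, and
  $\kappa(f^\ell) = (\kappa f)^{\kappa \ell}$. So $\kappa$ descends to~$Q_*(\R)$.
\end{proof}

Recall that a \emph{finite $S^1$-CW-complex of dimension at most~$d$} is built from
finitely many cells~$S^1/G \times D^k$ with $G \subset S^1$ closed and~$k \leq d$, each
attached equivariantly along~$S^1/G \times S^{k-1}$ to the cells with smaller~$k$. If
there are no fixed points, then all these subgroups~$G$ are finite.

\begin{lem}[vanishing above the dimension]
\label{lem:dimension}
  Let $X$ be a finite $S^1$-CW-complex of dimension at most~$d$ without fixed points.
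  Then $H^Q_j(X) = 0$ for all~$j > d$.
\end{lem}

\begin{proof}
  We use induction on~$d$, starting with the empty complex for~$d=-1$, and for fixed~$d$
  on the number of $d$-cells. Let $V \cong S^1/G \times (D^d \setminus S^{d-1})$ be an
  open $d$-cell and let $U \subset X$ be the complement of its central
  orbit~$S^1/G \times \{0\}$. There are equivariant homotopy equivalences
  \[ U \simeq X \setminus V, \qquad V \simeq S^1/G, \qquad
     U \cap V \simeq S^1/G \times S^{d-1}.
  \]
  The first complex has fewer $d$-cells than~$X$, and the last has dimension at
  most~$d-1$. For~$j > d$, the induction hypotheses and parts (1) and~(3) of
  Lemma~\ref{lem:axioms} show that $H^Q_j(U)$, $H^Q_j(V)$ and~$H^Q_{j-1}(U \cap V)$ are
  zero. Part~(2) gives the claim.
\end{proof}

\begin{thm}[equivariant CW-structures {\cite[Corollary~7.2]{illman}}]
\label{thm:illman}
  A compact smooth manifold, with or without boundary, on which $S^1$ acts smoothly
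  admits the structure of a finite $S^1$-CW-complex.
\end{thm}

\begin{prop}[fundamental cycles of differences]
\label{prop:cycle}
  Let $M$ be an oriented compact connected smooth $n$-manifold with a fixed point free
  smooth $S^1$-action. Then $M$ has an integral relative fundamental cycle of the form
  \[ u = \sum_{i=1}^m \bigl(\sigma_i^{\ell_i} - \sigma_i\bigr)
  \]
  with singular $n$-simplices~$\sigma_i$ in~$M$ and affine functions~$\ell_i$.
\end{prop}

\begin{proof}
  We apply Theorem~\ref{thm:illman} separately to~$M$ and to~$\partial M$. An open
  $k$-cell with finite stabiliser is an embedded $(k+1)$-manifold, so the resulting
  complexes have dimension at most~$n-1$ and~$n-2$, respectively. By
  Lemma~\ref{lem:dimension},
  \[ H^Q_n(M) = 0 \quad\text{and}\quad H^Q_{n-1}(\partial M) = 0.
  \]
  Let $u_0 \in C_n(M)$ be any relative fundamental cycle. By the second equation, there is
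  a chain~$a \in C_n(\partial M)$ such that $u_0 - a$ becomes a cycle in~$Q_n(M)$. By the
  first, there is a chain~$b \in C_{n+1}(M)$ such that $u := u_0 - a - \partial b$ becomes
  zero in~$Q_n(M)$. Then $u$ is a relative fundamental cycle, and it has the stated form
  because the negative of a difference~$\sigma^\ell - \sigma$ is again such a difference.
\end{proof}


\section{Relative integral foliated simplicial volume and the Rokhlin lemma}
\label{sec:ifsv}

\subsection{Relative integral foliated simplicial volume}
\label{subsec:ifsv}

Our conventions agree with those of Fauser~\cite[Section~3]{fauser}. Let $M$ be an
oriented compact connected $n$-manifold, let $q \colon \ucov M \longrightarrow M$ be its
universal covering, and let $\Gamma := \pi_1(M)$ act by deck transformations. A
\emph{standard $\Gamma$-space}~$\alpha \colon \Gamma \curvearrowright (Z,\mu)$ is a measure
preserving Borel action on a standard Borel probability space. It is \emph{essentially
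free} if almost all stabilisers are trivial; the Bernoulli shift on~$[0,1]^\Gamma$ is an
example. With the right action~$(f \cdot \gamma)(z) := f(\gamma z)$ on functions, we set
\[ C_*(M;\alpha) := L^\infty(Z,\mu;\Z) \otimes_{\Z\Gamma} C_*(\ucov M).
\]
The norm on this complex is given by
$|\sum_j f_j \otimes \sigma_j|_1 := \sum_j \int_Z |f_j| \,d\mu$ whenever the
simplices~$\sigma_j$ lie in distinct $\Gamma$-orbits. Let $D_* \subset C_*(M;\alpha)$ be
the subcomplex formed with the simplices in~$q^{-1}(\partial M)$, and let
$\iota \colon C_*(M) \longrightarrow C_*(M;\alpha)$ be the chain map given by
$\iota(q \circ \sigma) := 1 \otimes \sigma$.

\begin{defi}[integral foliated simplicial volume]
  An \emph{$\alpha$-parametrised relative fundamental cycle} of~$M$ is an element of
  \[ \iota(u) + \partial C_{n+1}(M;\alpha) + D_n,
  \]
  where $u \in C_n(M)$ is an integral relative fundamental cycle. The infimum of the norms
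  of all such cycles is denoted by~$\ifsv{M,\partial M}^\alpha$. The infimum of these
  numbers over all~$\alpha$ is the \emph{integral foliated simplicial
  volume}~$\ifsv{M,\partial M}$. An empty boundary is dropped from the notation.
\end{defi}

\subsection{Families of chains}
\label{subsec:families}

A family~$(a_z)_{z \in Z}$ is \emph{simple} if it takes only finitely many values, each on
a measurable subset of~$Z$. A simple family in~$C_k(\ucov M)$ defines the parametrised
chain
\[ \langle a_z \rangle := \sum_{a \in C_k(\ucov M)} \chi_{\{z \,\mid\, a_z = a\}} \otimes a
   \in C_k(M;\alpha).
\]
This assignment is additive and commutes with~$\partial$. The relation
$\chi_{\gamma E} \otimes \gamma a = \chi_E \otimes a$ and the triangle inequality give
\begin{equation}
\label{eq:families}
  \langle \gamma \cdot a_{\gamma^{-1} z} \rangle = \langle a_z \rangle
  \quad\text{for all $\gamma \in \Gamma$,}
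  \qquad
  \bigl| \langle a_z \rangle \bigr|_1 \leq \int_Z |a_z|_1 \,d\mu(z).
\end{equation}

\subsection{The Rokhlin lemma}

We need the classical form of the lemma, which does not assume ergodicity.

\begin{thm}[Rokhlin lemma {\cite[Section~7]{km}}]
\label{thm:rokhlin}
  Let $c$ be a measure preserving Borel automorphism of a standard Borel probability
  space~$(Z,\mu)$ such that almost every orbit is infinite. For all~$J \in \N_{>0}$
  and~$\epsilon > 0$, there is a measurable set~$E \subset Z$ such that
  $E, cE, \dots, c^{J-1}E$ are pairwise disjoint and their union has measure greater
  than~$1 - \epsilon$.
\end{thm}

We call a measurable set~$F \subset Z$ a \emph{marker set} for an automorphism~$c$ if
\[ Z = F \cup cF \cup \dots \cup c^{J-1}F \qquad\text{for some~$J \in \N_{>0}$}.
\]
In Theorem~\ref{thm:rokhlin}, the union of~$E$ and the complement of the tower is a marker
set of measure less than~$1/J + \epsilon$. So, under the hypothesis of that theorem, there
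are marker sets of arbitrarily small measure.


\section{Shearing in the parametrised setting}
\label{sec:slide}

\begin{setup}
\label{setup}
  Let $M$ be as in Theorem~\ref{thm:main}. The flow on~$M$ lifts uniquely to a flow
  on~$\ucov M$, again denoted by~$\varphi$, which commutes with~$\Gamma$. The time one map
  of the lifted flow covers the identity, and so it is a central element~$c \in \Gamma$.
  This element has infinite order: if $c^k = 1$ for some~$k > 0$, then $k$~full turns of
  the action would give a loop that is essential in an orbit but null-homotopic in~$M$.

  We choose one point on each $S^1$-orbit in~$M$ and one lift of each of these points. Let
  $B \subset \ucov M$ be the set of these lifts. No regularity of~$B$ is required. Each
  point of~$\Gamma B$ is uniquely of the form~$\gamma p$ with~$\gamma \in \Gamma$
  and~$p \in B$. For~$x \in \ucov M$, the set
  \[ T(x) := \bigl\{ t \in \R \bigm| \varphi_t(x) \in \Gamma B \bigr\}
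  \]
  is a coset of~$\frac1k \Z$, where $k$ is the order of the stabiliser of~$q(x)$. In
  particular, the number
  \[ N(x,t) := \# \bigl(T(x) \cap [-|t|,|t|]\bigr)
  \]
  is finite for all~$t \in \R$.
\end{setup}

For the rest of this section, let $\alpha \colon \Gamma \curvearrowright (Z,\mu)$ be any
standard $\Gamma$-space and let $F \subset Z$ be a marker set for~$c$. For a
parameter~$z \in Z$, we call a point of~$\ucov M$ \emph{$z$-marked} if it equals~$\gamma p$
with $p \in B$ and~$z \in \gamma F$. Thus each point of~$\Gamma B$ is marked with
probability~$\mu(F)$, and no other point is ever marked. The waiting time until the next
mark is
\[ r_z(x) := \min \bigl\{ t \geq 0 \bigm| \text{$\varphi_t(x)$ is $z$-marked} \bigr\}.
\]

\begin{lem}[waiting times]
\label{lem:waiting}
  For all~$x \in \ucov M$, $\gamma \in \Gamma$ and~$t \in \R$, the following hold:
  \begin{enumerate}
    \item The family~$(r_z(x))_{z \in Z}$ is well-defined and simple.
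    \item We have $r_{\gamma z}(\gamma x) = r_z(x)$ for all~$z \in Z$.
    \item We have $t + r_z(\varphi_t(x)) = r_z(x)$ for all~$z$ outside a set of measure at
      most~$N(x,t) \cdot \mu(F)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Pick $s \in T(x) \cap [0,1)$ and write $\varphi_s(x) = \eta p$
  with~$\eta \in \Gamma$ and~$p \in B$. Then $\varphi_{s+j}(x) = \eta c^j p$ for
  all~$j \in \N$. As $F$ is a marker set, there is a~$J$ such that the sets~$\eta c^j F$
  with~$0 \leq j < J$ cover~$Z$. Hence, for every~$z$, the minimum exists and lies in the
  finite set~$T(x) \cap [0,J]$. Each of its level sets is a Boolean combination of
  finitely many translates of~$F$, and so is measurable.

  (2) A point~$y$ is $z$-marked if and only if $\gamma y$ is $\gamma z$-marked, and the
  flow commutes with~$\Gamma$.

  (3) Outside a set of measure at most~$N(x,t) \cdot \mu(F)$, no point~$\varphi_s(x)$
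  with~$|s| \leq |t|$ is $z$-marked. For such~$z$, both sides equal the least~$s > |t|$
  for which $\varphi_s(x)$ is $z$-marked.
\end{proof}

\begin{prop}[moving the vertices to the marks]
\label{prop:slide}
  There is a chain map $S \colon C_*(M) \longrightarrow C_*(M;\alpha)$ with the following
  properties:
  \begin{enumerate}
    \item It maps integral relative fundamental cycles to $\alpha$-parametrised relative
      fundamental cycles.
    \item For every singular simplex~$\sigma$ in~$M$ and every shear~$\sigma^\ell$, we have
      \[ \bigl| S(\sigma^\ell) - S(\sigma) \bigr|_1 \leq K(\sigma,\ell) \cdot \mu(F),
      \]
      with a constant~$K(\sigma,\ell)$ that depends neither on~$\alpha$ nor on~$F$.
  \end{enumerate}
\end{prop}

\begin{proof}
  For $z \in Z$ and a singular simplex~$\tau \colon \Delta^k \longrightarrow \ucov M$, let
  $\rho_{z,\tau} \colon \Delta^k \longrightarrow \R$ be the affine function with the
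  value~$r_z(\tau(e_i))$ at~$e_i$. We set
  \[ h_{z,\tau}(\lambda,s) := \varphi_{s \cdot \rho_{z,\tau}(\lambda)}\bigl(\tau(\lambda)\bigr),
     \qquad
     S_z(\tau) := \tau^{\rho_{z,\tau}},
     \qquad
     P_z(\tau) := \Pi(h_{z,\tau}).
  \]
  Then $h_{z,\tau}$ is a homotopy from~$\tau$ to~$S_z(\tau)$. It is compatible with faces
  because $\rho_{z,\tau} \circ \delta_j = \rho_{z,\tau \circ \delta_j}$. Hence $S_z$ is a
  chain map on~$C_*(\ucov M)$, and \eqref{eq:prism} says that
  $\partial P_z + P_z \partial = S_z - \id$.

  By Lemma~\ref{lem:waiting}, the families~$(S_z(\tau))_{z \in Z}$
  and~$(P_z(\tau))_{z \in Z}$ are simple and satisfy
  $S_z(\gamma\tau) = \gamma \cdot S_{\gamma^{-1}z}(\tau)$ and
  $P_z(\gamma\tau) = \gamma \cdot P_{\gamma^{-1}z}(\tau)$. In view
  of~\eqref{eq:families}, the chains
  \[ S(q \circ \tau) := \bigl\langle S_z(\tau) \bigr\rangle
     \quad\text{and}\quad
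     P(q \circ \tau) := \bigl\langle P_z(\tau) \bigr\rangle
  \]
  depend only on~$q \circ \tau$. This defines a chain
  map~$S \colon C_*(M) \longrightarrow C_*(M;\alpha)$ and a chain homotopy~$P$ with
  $\partial P + P \partial = S - \iota$.

  (1) The flow preserves~$q^{-1}(\partial M)$, so $P$ maps $C_{n-1}(\partial M)$
  into~$D_n$. For a relative fundamental cycle~$u$, the chain
  $S(u) = \iota(u) + \partial P(u) + P(\partial u)$ therefore has the required form.

  (2) Let $\tau$ be a lift of~$\sigma$, so that $\tau^\ell$ is a lift of~$\sigma^\ell$. We
  write $x_i := \tau(e_i)$ and~$t_i := \ell(e_i)$. Both $S_z(\tau^\ell)$ and~$S_z(\tau)$ are
  shears of~$\tau$, by the affine functions whose values at~$e_i$ are
  \[ t_i + r_z\bigl(\varphi_{t_i}(x_i)\bigr) \quad\text{and}\quad r_z(x_i),
  \]
  respectively. An affine function is determined by its values at the vertices. By
  Lemma~\ref{lem:waiting}(3), the two simplices thus coincide for all~$z$ outside a set of
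  measure at most~$\sum_i N(x_i,t_i) \cdot \mu(F)$. On that set, their difference has norm
  at most~$2$. By~\eqref{eq:families}, we can take
  $K(\sigma,\ell) := 2 \cdot \sum_i N(x_i,t_i)$.
\end{proof}


\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We keep the notation of Setup~\ref{setup}. We fix a relative fundamental cycle
$u = \sum_{i=1}^m (\sigma_i^{\ell_i} - \sigma_i)$ as in Proposition~\ref{prop:cycle} and
set $K := \sum_{i=1}^m K(\sigma_i,\ell_i)$. For every standard $\Gamma$-space~$\alpha$ and
every marker set~$F$ for~$c$, Proposition~\ref{prop:slide} shows that
\begin{equation}
\label{eq:estimate}
  \ifsv{M,\partial M}^\alpha \leq \bigl|S(u)\bigr|_1 \leq K \cdot \mu(F).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\alpha$ be essentially free. Since $c$ has infinite order, almost every orbit
  of~$c$ in~$Z$ is infinite. By Theorem~\ref{thm:rokhlin}, there are marker sets for~$c$
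  of arbitrarily small measure, and \eqref{eq:estimate} gives
  $\ifsv{M,\partial M}^\alpha = 0$. As essentially free standard $\Gamma$-spaces exist,
  also $\ifsv{M,\partial M} = 0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coverings}]
  Let $\alpha$ be the translation action on~$\Gamma/\Lambda$ with the normalised counting
  measure. A set~$F$ of representatives of the $\langle c \rangle$-orbits is a marker set.
  Because $c$ is central, $\mu(F) = [\Gamma : \langle c \rangle \Lambda]/[\Gamma:\Lambda]$.
  If $q_\Lambda \colon \ucov M \longrightarrow M_\Lambda$ is the projection, then
  \[ C_*(M;\alpha) \longrightarrow C_*(M_\Lambda), \qquad
     \chi_{\{\gamma\Lambda\}} \otimes \tau \longmapsto q_\Lambda \circ (\gamma^{-1}\tau)
  \]
  is a chain map that multiplies norms by~$[\Gamma:\Lambda]$. It maps $D_*$
  into~$C_*(\partial M_\Lambda)$, and it maps $\iota(u)$ to the transfer of~$u$. Hence the
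  image of~$S(u)$ is an integral relative fundamental cycle of~$M_\Lambda$.
  By~\eqref{eq:estimate}, its norm is at
  most~$K \cdot [\Gamma : \langle c \rangle \Lambda]$.
\end{proof}

\begin{rem}[use of the hypotheses]
  Essential freeness enters only through the fact that almost every orbit of the single
  element~$c$ is infinite; Fauser makes a corresponding observation about his
  proof~\cite[Section~6]{fauser}. Smoothness enters only through
  Theorem~\ref{thm:illman}.
\end{rem}


\end{document}
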